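# Games with Recurrent Costs are Highly Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-player games on finite graphs in which requests are answered at a cost. The cost-Streett condition of Fijalkow and Zimmermann asks that the limit superior of these costs be finite. We consider Boolean combinations of this condition and of its counterpart for the limit inferior.

We show that determining the winner is $\Sigma^1_1$-hard, already for one fixed formula, and that the winner may have no hyperarithmetical winning strategy. Consequently, games are undecidable for deterministic min-automata and for weak MSO with the recurrence quantifier, although both formalisms have a decidable emptiness problem. If only one player benefits from finite limits inferior, then determining the winner is EXPTIME-complete. The lower bound holds already for parity games with one cost function per odd color, which closes a gap left open by Fijalkow and Zimmermann.

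## 1. Introduction

The theory of bounds in automata and logics extends $\omega$-regularity by counters that influence acceptance only through their asymptotic behavior. It includes the $\omega BS$-automata of Bojańczyk and Colcombet [6] and two deterministic models: max-automata, which test limits superior [3], and min-automata, which test limits inferior [8]. Each of the two deterministic models is closed under Boolean operations, has decidable emptiness, and is equivalent to an extension of weak MSO. A central question is how far the Büchi–Landweber theorem [9] extends into this theory, that is, for which of these winning conditions games on finite graphs can be solved.

Fijalkow and Zimmermann [13] solved parity and Streett games with costs, which generalize the finitary games of [11]. In these games, there has to be a bound such that *almost all* requests are answered within that cost. They asked whether this extends to the richer conditions of [6] and to weak MSO with the unbounding quantifier. Bojańczyk [4] gave a positive answer for that logic, and hence for all Boolean combinations of conditions on limits superior.

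In this work, we add the dual requirement: there has to be a bound such that *infinitely many* requests are answered within that cost. For a set $\Gamma$ of request-response pairs, write $\mathrm{Inf}(\Gamma)$ if this holds for some pair in $\Gamma$. Our main result is that games with the winning condition

$$\neg\mathrm{Inf}(\Gamma_1)\ \wedge\ \big(\mathrm{Inf}(\Gamma_2)\to\mathrm{Inf}(\Gamma_3)\big)\ \wedge\ \big(\mathrm{Inf}(\Gamma_4)\to\mathrm{Inf}(\Gamma_5)\big)$$

are $\Sigma^1_1$-hard to solve. The arena is finite, both players have perfect information, and the condition is recognized by a deterministic min-automaton. Thus the duality between max-automata and min-automata breaks down as soon as there are two players.

We then determine which kinds of requirements can be combined. If finite limits inferior help only one of the players, then the game reduces to an $\omega$-regular one and can be solved in exponential time. Conditions on limits superior may be used without restriction in this result. Finally, we settle another question from [13]. Parity games with a separate cost function for every odd color were known to be PSPACE-hard and in EXPTIME, and we prove that they are EXPTIME-complete.

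The obstacle to undecidability is that these conditions cannot compare two numbers. Replacing every cost $n$ by $f(n)$, for any function $f$ tending to infinity, does not change the winner of a play. We overcome this by letting the players negotiate a scale. Player 0 simulates a counter machine again and again, representing the value $n$ by a number of her choice, called a name for $n$. Player 1 may complain that a name is too low or too high. The winning condition settles these complaints in the limit, in favor of the player who is right at the lowest level that never stabilizes.

The closest undecidability results rely on features that are absent here. The proof for MSO+U by Bojańczyk, Parys, and Toruńczyk [7] uses nested quantification over infinite sets. The proofs for Boolean combinations of mean-payoff conditions [17] and for register games over $(\mathbb N,\le)$ [12] use numerical comparisons. Like those two proofs, ours lets one player challenge a simulation run by the other. Revising a table above the position of each challenge is an idea from priority arguments in computability theory.

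Our algorithm builds on an idea from [13] and [5]: replace boundedness by an $\omega$-regular obligation, and recover bounds from a finite-state strategy. We combine it with appearance records [14]. For conditions on limits superior alone, decidability is due to [4], which also remarks that its tree automata remain decidable when certain counters must tend to infinity. The checkpoints in our last proof resemble Bennett's pebbling strategy [2].

Section 2 introduces the winning conditions and an equivalent presentation by counters. Section 3 proves undecidability. Section 4 solves the one-sided games, and Section 5 treats parity games with multiple cost functions.

## 2. Definitions

An *arena* is a finite directed graph without terminal vertices, with an initial vertex and a partition of the vertices between Player 0 and Player 1. Plays start in the initial vertex. Strategies and finite-state strategies are defined as usual. To *solve* a game is to decide whether Player 0 has a winning strategy. All our winning conditions are Borel, so all our games are determined [15]. Hardness refers to many-one reductions.

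### 2.1. Winning Conditions

A *pair* $p=(Q,P,\mathrm{Cst})$ consists of vertex sets $Q$ and $P$ and a cost function $\mathrm{Cst}$, which designates some edges as increment-edges. A visit to $Q$ is a *request*. It is *answered* by the first visit to $P$ at the same or a later position. Its *cost* is the number of increment-edges in between, and is $\infty$ if there is no answer. We consider two properties of a play.

- $\mathrm{Sup}(p)$: for some $b\in\mathbb N$, all but finitely many requests have cost at most $b$.
- $\mathrm{Inf}(p)$: for some $b\in\mathbb N$, infinitely many requests have cost at most $b$.

We write $\mathrm{Inf}(\Gamma)$ for $\bigvee_{p\in\Gamma}\mathrm{Inf}(p)$. A *game with limit costs* consists of an arena, finitely many pairs, and a Boolean formula over the atoms $\mathrm{Sup}(p)$ and $\mathrm{Inf}(p)$, which describes the plays won by Player 0. The game is *one-sided* if, for every valuation of the Sup-atoms, the remaining function of the Inf-atoms is monotone or antitone.

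**Example 2.1.** The sequence of costs $0,1,0,2,0,3,\ldots$ satisfies Inf but not Sup, and $1,2,3,\ldots$ satisfies neither. The cost-Streett conditions of [13] are the conjunctions of Sup-atoms. The condition $\neg\mathrm{Sup}(Q,\emptyset,\mathrm{Cst})$ says that $Q$ is visited infinitely often, so Muller conditions can be used freely in one-sided games.

### 2.2. Counter Games

A *counter game* has an arena, a finite set $C$ of counters, and a finite set $H$ of channels. Each edge carries at most one of the operations $\mathrm{inc}(c)$, $\mathrm{reset}(c)$, and $\mathrm{report}(c,h)$. Counters start at zero and are never tested. The operation $\mathrm{report}(c,h)$ *emits* the value of $c$ on channel $h$ and then resets $c$. The winning condition is a Boolean formula over the following atoms.

- $\mathrm{Bnd}(c)$: the values of $c$ are bounded.
- $\mathrm{Rec}(h)$: some number is emitted on $h$ infinitely often.

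Equivalently, $\mathrm{Rec}(h)$ says that infinitely many emissions on $h$ lie below a common bound. One-sidedness is defined as before, with Bnd and Rec in place of Sup and Inf.

**Lemma 2.2.**

1. A counter game that uses only Rec-atoms can be turned into a game with limit costs with the same winner. Each atom $\mathrm{Rec}(h)$ becomes $\mathrm{Inf}(\Gamma_h)$ for a set $\Gamma_h$ of $|C|$ pairs, and winning strategies translate computably.
2. A game with limit costs with $d$ pairs can be turned into a counter game with the same winner, $4d$ counters, and $d$ channels. The arena grows by a factor of $2^{O(d)}$, and one-sidedness is preserved.

*Proof.* (1) Add a fresh initial vertex. Subdivide the edges so that every reset of $c$ is marked by a vertex, and every $\mathrm{report}(c,h)$ is marked by a vertex placed just before the mark of its reset. The set $\Gamma_h$ has one pair for each counter $c$. Its requests are the initial vertex and the resets of $c$, its answers are the reports of $c$ on $h$, and its increment-edges are those labeled $\mathrm{inc}(c)$.

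Each such report answers a finite nonempty set of requests. The least cost among them belongs to the latest one and equals the emitted value. Hence $\mathrm{Rec}(h)$ is equivalent to $\mathrm{Inf}(\Gamma_h)$.

(2) For each pair $p=(Q,P,\mathrm{Cst})$, store in the vertices a bit telling whether a request is open. Use counters $q,a,\mathit{old},\mathit{new}$ and a channel $h$. Replace an edge into $v$ by a path that does the following for each pair, in this order.

- If the edge is an increment-edge, increment $\mathit{new}$, and increment $\mathit{old}$ if the bit is set.
- If $v\in Q$, increment $q$, reset $\mathit{new}$, and set the bit.
- If $v\in P$, increment $a$. If moreover the bit is set, report $\mathit{new}$ on $h$, reset $\mathit{old}$, and clear the bit.

The initial vertex is treated as if it were entered without cost. When requests are answered, $\mathit{new}$ holds the least and $\mathit{old}$ the greatest of their costs. So $\mathrm{Inf}(p)$ is equivalent to $\mathrm{Rec}(h)$, and $\mathrm{Sup}(p)$ is equivalent to $\mathrm{Bnd}(q)\vee(\neg\mathrm{Bnd}(a)\wedge\mathrm{Bnd}(\mathit{old}))$. ∎

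## 3. Undecidability of Games with Limit Costs

In this section, we reduce the recurrence problem for counter machines to solving a counter game. We first introduce the machines and a bookkeeping device used by both players. Then we describe the game and give a strategy for each player.

### 3.1. Machines and Tables

A *machine* has finitely many states, including an initial state and some accepting states, and four variables, which start at zero. Each transition is labeled by an increment $x:=x+1$ or by a guard $x<y$ on two distinct variables. A *run* is a sequence of consecutive transitions from the initial state in which every guard holds when it is taken. A transition is *accepting* if it enters an accepting state. A run is *recurrent* if it contains infinitely many accepting transitions. By adding a non-accepting sink, we assume that every state has an outgoing transition.

**Lemma 3.1.** It is $\Sigma^1_1$-hard to decide whether a machine has a recurrent run.

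*Proof.* It is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter machine, started with empty counters, has a computation that visits a given state infinitely often [1]. Represent a counter that has been incremented $r$ times and decremented $s$ times by variables $x=2r$ and $y=2s+1$. The counter is zero if and only if $x<y$, and positive if and only if $y<x$. ∎

A *table* is a function $T\colon\mathbb N\to\mathbb N$ that changes over time. Initially, $T(n)=n$. To *shift at $i$* is to add one to $T(n)$ for every $n>i$.

**Lemma 3.2.** The following hold for every finite or infinite sequence of shifts.

1. At all times, $T$ is strictly increasing and $T(0)=0$. In particular, $T(n)\ge n$.
2. If there are only finitely many shifts at each $i<n$, then $T(n)$ is eventually constant. Otherwise, $T(n)$ tends to infinity.
3. For every $b$, only finitely many shifts take place at some $i$ while $T(i+1)\le b$.

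*Proof.* The first two items follow directly from the definition. For the third, just before the $s$-th shift at $i$ we have $T(i+1)\ge i+s$. Only finitely many pairs $(i,s)$ satisfy $i+s\le b$. ∎

### 3.2. The Game

Fix a machine $M$. The game $\mathcal G_M$ has ten counters: $\mathit{acc}$, $\mathit{time}$, and two counters $x^0,x^1$ for each variable $x$. Its channels are $X_0,X_1,Y,Z_0,Z_1$. Subscripts of channels and superscripts of counters are read modulo two. The winning condition is

$$\neg\mathrm{Rec}(Y)\ \wedge\ \big(\mathrm{Rec}(Z_0)\to\mathrm{Rec}(X_0)\big)\ \wedge\ \big(\mathrm{Rec}(Z_1)\to\mathrm{Rec}(X_1)\big).\tag{$*$}$$

A play is divided into *rounds*. A round starts by resetting all counters and putting $M$ in its initial state. It then proceeds in steps, each of which tries to complete one transition. Player 1 may interrupt a step by making a *call*, which ends the round and starts the next one. Every call has an *index*.

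Let $\nu(x)$ be the number of increments of $x$ completed in the current round. The value of the counter $x^{\nu(x)}$ is the *name* of $x$. A step consists of the following parts.

1. Player 1 may call **late**. The index $i$ of this call is the value of $\mathit{acc}$. The call reports $\mathit{acc}$ on $Z_i$ and $\mathit{time}$ on $X_i$.
2. Player 0 picks a transition leaving the current state.
   - Suppose its label is $x<y$, and let $i=\nu(x)$. Player 1 may call **low** with index $i$. This reports the name of $x$ on $X_i$ and the name of $y$ on $Y$.
   - Suppose its label is $x:=x+1$, and let $i=\nu(x)$. The counter $x^{i+1}$ is reset, and Player 0 increments it as often as she likes. After each of these increments, Player 1 may call **high** with index $i$. This reports $x^i$ on $Z_i$ and $x^{i+1}$ on $X_i$. Once she stops, he may call **low** with index $i$. This reports $x^i$ on $X_i$ and $x^{i+1}$ on $Y$.
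3. If no call was made, the transition is completed. The state is updated and $\mathit{time}$ is incremented. If the transition is accepting, $\mathit{acc}$ is incremented too.

The arena only has to store the state of $M$, the progress of the current step, and the parities of $\mathit{acc}$ and of the numbers $\nu(x)$. So it is finite and computable from $M$. The rules do not check guards, and a play with finitely many calls satisfies $(*)$.

Intuitively, a low call claims that a name which should be much larger than another one is not. A high call claims that a name is larger than it used to be. A late call claims that Player 0 is postponing acceptance.

### 3.3. Strategies for Both Players

**Lemma 3.3.** If $M$ has a recurrent run, then Player 0 wins $\mathcal G_M$.

*Proof.* Fix a recurrent run. Player 0 follows it in every round. She keeps a table $T$ and shifts it at $i$ after every low call with index $i$. When a variable is incremented from $i$ to $i+1$, she chooses the name $T(i+1)$. The table is constant during a round, so the name of $x$ is always $T(\nu(x))$.

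Consider a play consistent with this strategy. All guards she picks are true. Thus a low call with index $i$ emits $T(i)$ on $X_i$ and a number at least $T(i+1)$ on $Y$. By Lemma 3.2(3), $\mathrm{Rec}(Y)$ fails.

Now suppose that a number $b$ is emitted infinitely often on $Z_c$. We have to show $\mathrm{Rec}(X_c)$.

If infinitely many of these emissions come from late calls, then these calls have index $b$. They all occur before the $(b+1)$-st accepting transition of the fixed run is completed. So they emit bounded values of $\mathit{time}$ on $X_c$.

Otherwise, infinitely many of the emissions come from high calls. Such a call has an index $i\equiv c \pmod 2$ with $T(i)=b$. As $i\le b$, one index $i$ is used infinitely often. Then $T(i)$ is eventually equal to $b$, so there are only finitely many shifts below $i$. There are two cases.

- If there are finitely many shifts at $i$, then $T(i+1)$ is bounded. The high calls with index $i$ emit at most $T(i+1)$ on $X_c$.
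- If there are infinitely many shifts at $i$, then there are infinitely many low calls with index $i$. Almost all of them emit $T(i)=b$ on $X_c$.

In both cases, $\mathrm{Rec}(X_c)$ holds. ∎

We turn to Player 1. His strategy $\tau$ keeps a table $T$, which he shifts at $i$ after every *high or late* call with index $i$. Put $T(-1)=-1$. He makes a call in exactly the following situations.

- At the start of a step, he calls late if $\mathit{time}\ge T(\mathit{acc}+1)$.
- At a guard $x<y$, he calls low if $\nu(x)\ge\nu(y)$.
- At an increment of $x$ with $\nu(x)=i$, he calls high as soon as $x^{i+1}$ exceeds $T(i+1)$. He calls low if Player 0 stops with $x^{i+1}\le T(i)$.

**Lemma 3.4.** If Player 0 wins a play $\rho$ that is consistent with $\tau$, then $M$ has a recurrent run. Moreover, there is such a run that is arithmetical in $\rho$.

*Proof.* The table is constant during a round. By induction on the number of steps, the completed transitions of a round form a run of $M$, and

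$$T(\nu(x)-1)\ <\ \text{name of }x\ \le\ T(\nu(x))\qquad\text{for every variable }x.$$

This gives two facts about a call with index $i$, where $T$ is the table at the time of the call.

- **(a)** A high or late call emits at most $T(i)$ on $Z_i$ and at least $T(i+1)$ on $X_i$.
- **(b)** A low call emits more than $T(i-1)$ on $X_i$ and at most $T(i)$ on $Y$.

For a function $D\colon\mathbb N\to\mathbb N$, call a run *$D$-punctual* if $t<D(a_t+1)$ for every $t$ smaller than its length. Here, $a_t$ is the number of accepting transitions among the first $t$. An infinite $D$-punctual run is recurrent, because $a_t$ cannot be bounded. By the rule for late calls, the run of each round is $T$-punctual for the current table.

Under $\tau$, every step is completed or interrupted after finitely many moves. So if $\rho$ has a last round, then the run of that round is infinite. It is therefore recurrent, and it is computable from $\rho$. From now on, assume that there are infinitely many rounds.

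*First, we show that there are only finitely many shifts at each index.* Suppose not, and let $j$ be the least index with infinitely many shifts. Then $T(j)$ is bounded, say by $b_0$, and $T(j+1)$ tends to infinity. By (a), $\mathrm{Rec}(Z_j)$ holds. Since Player 0 wins, some number $b$ is emitted infinitely often on $X_j$.

By (a) and Lemma 3.2(3), only finitely many of these emissions come from high or late calls. Hence infinitely many come from low calls. By (b), such a call has an index $i\equiv j\pmod 2$ with $T(i-1)<b$. Once $T(j+1)\ge b$, this forces $i\le j+1$, and therefore $i\le j$ by parity. By (b) again, these calls emit at most $b_0$ on $Y$. So $\mathrm{Rec}(Y)$ holds, which contradicts $(*)$.

Consequently, $T$ converges pointwise, from below, to a function $D\colon\mathbb N\to\mathbb N$.

*Next, we show that each index occurs in only finitely many calls.* For high and late calls, this was just proved. Infinitely many low calls with index $i$ would emit at most $D(i)$ on $Y$, which again contradicts $(*)$.

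The index of a call is at most the number of transitions completed in its round. Hence these numbers tend to infinity, and $M$ has arbitrarily long $D$-punctual runs. The finite $D$-punctual runs form a finitely branching tree. By König's lemma, there is an infinite one, and it is recurrent. The function $D$ is arithmetical in $\rho$, and so is the leftmost infinite branch of this tree. ∎

The parity argument is the reason for having two implications in $(*)$. While the admissible names for $j+1$ grow, Player 0 can reuse an old, small name for $j+1$ and provoke low calls with index $j+1$. These calls emit on $X_{j+1}$, and so they do not discharge her obligation on $X_j$.

**Theorem 3.5.** It is $\Sigma^1_1$-hard to solve games with limit costs whose winning condition is

$$\neg\mathrm{Inf}(\Gamma_1)\ \wedge\ \big(\mathrm{Inf}(\Gamma_2)\to\mathrm{Inf}(\Gamma_3)\big)\ \wedge\ \big(\mathrm{Inf}(\Gamma_4)\to\mathrm{Inf}(\Gamma_5)\big),$$

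even if each $\Gamma_i$ consists of ten pairs. For the negated condition, the problem is $\Pi^1_1$-hard.

*Proof.* By Lemmas 3.3 and 3.4, Player 0 wins $\mathcal G_M$ if $M$ has a recurrent run, and Player 1 wins it otherwise. Apply Lemmas 3.1 and 2.2(1). For the second claim, exchange the roles of the players. ∎

### 3.4. Consequences for Strategies and Logics

In Streett games with costs, Player 0 wins with finite memory whenever she wins at all [13]. Here, even hyperarithmetical strategies do not suffice.

**Corollary 3.6.** There is a game with limit costs that Player 0 wins, but not with any hyperarithmetical strategy.

*Proof.* By a theorem of Kleene, some computable subtree of $\mathbb N^*$ has an infinite branch but no hyperarithmetical one (see [16, Chapter 16]). Let $M$ guess the entries of a branch one by one. After each entry, it checks that the sequence so far is in the tree, and if so it takes an accepting transition. Then $M$ has recurrent runs, and each of them computes an infinite branch.

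Player 0 wins $\mathcal G_M$ by Lemma 3.3. Let $\sigma$ be any winning strategy for her. As $\tau$ is computable, the play of $\sigma$ against $\tau$ is computable from $\sigma$. By Lemma 3.4, some infinite branch is arithmetical in $\sigma$. Hence $\sigma$ is not hyperarithmetical. Lemma 2.2(1) transfers this to a game with limit costs. ∎

A *min-automaton* is a deterministic automaton whose counters are updated by $c:=c+1$ and $c:=\min(d,e)$. It accepts by a Boolean combination of conditions $\liminf c<\infty$. Min-automata have decidable emptiness, and they translate effectively into weak MSO with the recurrence quantifier, WMSO+R [8].

**Corollary 3.7.** Solving games on finite arenas is $\Sigma^1_1$-hard if the winning condition is given by a min-automaton, by a WMSO+R sentence, or by a Boolean combination of $\omega B$-automata.

*Proof.* A min-automaton reading a play of $\mathcal G_M$ can maintain the ten counters, a counter that stays zero, and a clock that is incremented at every move. It copies values by $c:=\min(d,d)$. For each channel $h$, it has a further counter $o_h$, which receives the emitted value at a report on $h$ and the value of the clock at all other moves. Then $\mathrm{Rec}(h)$ is equivalent to $\liminf o_h<\infty$. This proves the first two claims.

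For the third, an $\omega B$-automaton [6] recognizes $\mathrm{Inf}(p)$. It guesses infinitely many requests, one at a time, and measures their costs with a counter that must stay bounded. ∎

## 4. Solving One-Sided Games via $\omega$-regular Games

In this section, we show that undecidability requires both players to have an interest in finite limits inferior. We reduce a one-sided counter game $\mathcal G$ with $k$ counters to an $\omega$-regular game $\mathcal G^*$ with the same winner.

Write $\beta(B,K)$ for the winner of a play of $\mathcal G$ in which $B$ is the set of counters satisfying Bnd and $K$ is the set of channels satisfying Rec. By one-sidedness, we can assign to each $B\subseteq C$ a *beneficiary*: a player such that, if $\beta(B,K)$ is that player, then so is $\beta(B,K')$ for all $K'\supseteq K$.

### 4.1. The $\omega$-regular Game

A position of $\mathcal G^*$ consists of

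- a vertex of $\mathcal G$,
- an ordering $c_1,\ldots,c_k$ of the counters and an *owner* for each counter, and
- a *flag* $(c,i)$, which is up or down, for each counter $c$ and each *depth* $i\in\{0,\ldots,k\}$.

The flags of depth $i$ are owned by the beneficiary of $\{c_1,\ldots,c_i\}$. Initially, all flags are down, and the ordering and the owners of the counters are arbitrary.

A step starts with a move of $\mathcal G$. If this move resets $c$, possibly through a report, then all flags $(c,i)$ go down. A report of $c$ is *$i$-cheap* if $(c,i)$ was down just before it. If the move increments $c$, then for $i=0,\ldots,k$ the owner of $(c,i)$ may raise this flag. Afterwards, the owner of $c$ may *release* $c$, which moves $c$ to the end of the ordering and hands it to the other player.

Given a play, let $B$ be the set of counters that are released only finitely often, and let $m=|B|$. Eventually, the counters of $B$ occupy the first $m$ places, in a fixed order and with fixed owners. The *stable items* are the counters in $B$ and the flags of depth at most $m$. We give rank $2i-1$ to the counter that ends up in place $i$, and rank $2i$ to the flags of depth $i$. By the owner of a stable item we mean its eventual owner. Items of equal rank have the same owner.

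A stable counter $c$ is *stuck* if it is incremented infinitely often and reset only finitely often. A stable flag $(c,i)$ is *stuck* if $c$ is incremented infinitely often and reset only finitely often, and the flag is eventually always down. The winner is determined as follows.

- If some stable item is stuck, then the owner of the stuck items of least rank loses.
- Otherwise, the winner is $\beta(B,K)$, where $K$ is the set of channels with infinitely many $m$-cheap reports.

The winner depends only on which of the following events occur infinitely often: $c$ is incremented; $c$ is reset; $c$ is released; $c$ is in place $i$ and owned by Player $j$; $(c,i)$ is up; there is an $i$-cheap report on $h$. So $\mathcal G^*$ is a Muller game over a number of events that is polynomial in $k$ and $|H|$. In particular, one of the players has a finite-state winning strategy [9].

### 4.2. Correctness and Complexity

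**Lemma 4.1.** The player who wins $\mathcal G^*$ also wins $\mathcal G$, and has a computable winning strategy there.

*Proof.* The definition of $\mathcal G^*$ is symmetric. In this proof, "she" is the winner of $\mathcal G^*$ and "he" is her opponent. Let $\sigma^*$ be a finite-state winning strategy for her. In $\mathcal G$, she simulates a play of $\mathcal G^*$ consistent with $\sigma^*$, making his additional choices as follows.

For $i<k$, let $\theta_i$ be the number of releases so far from the first $i+1$ places. Let $\theta_k$ be the number of steps so far.

- He releases a counter exactly when it has just exceeded all its earlier values.
- He raises $(c,i)$ exactly when the value of $c$ exceeds the value that $\theta_i$ had at the latest reset of $c$, or exceeds zero if $c$ has not been reset yet.

Fix a resulting play, with $B$ and $m$ as above. For $i<m$, the number $\theta_i$ is eventually constant. The number $\theta_m$ tends to infinity: this is clear for $m=k$, and for $m<k$ the counters in place $m+1$ keep being released.

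At the end of a step, define the *value* of a flag $(c,i)$ to be the value of $c$ if the flag is down, and zero otherwise. A stuck item has unbounded values.

*His stable items of rank less than $2m$ have bounded values.* A stable counter that he owns is eventually never released, so it sets only finitely many records. For his flags of depth $i<m$, the claim holds because $\theta_i$ is bounded.

*Her stable items have bounded values.* A *snapshot* consists of the position of $\mathcal G^*$, the memory state of $\sigma^*$, and the values of his stable items of rank less than $2m$. By the previous paragraph, only finitely many snapshots occur.

Suppose that one of her stable items $u$, which is a counter $c$ or a flag $(c,i)$, has unbounded values. Then, after the first $m$ places have become final, there are infixes with arbitrarily many increments of $c$ and no reset of $c$, throughout which $u$ is down if it is a flag. Two of the increments in such an infix end with the same snapshot. Repeating the cycle between them forever yields another play consistent with $\sigma^*$.

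In this new play, all previously stable items are still stable, with the same ranks and owners. Any further stable items have rank greater than $2m$. The item $u$ is stuck. None of his items of rank less than $2m$ is stuck, because the value of such an item would increase along the cycle, whereas the two snapshots are equal. Since $u$ has rank at most $2m$, she owns the stuck items of least rank. So she loses the new play, a contradiction.

*The set $B$ is exactly the set of bounded counters.* We have just seen that its members are bounded. A counter outside $B$ changes its owner infinitely often, so he releases it infinitely often. It therefore sets infinitely many records.

*No stable item is stuck.* The only remaining candidates are flags $(c,m)$ owned by him. If $c$ is reset only finitely often, then his threshold for this flag is eventually fixed. If $c$ is also incremented infinitely often, then the flag is eventually up forever.

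As $\sigma^*$ is winning, it follows that $\beta(B,K)$ is her. Let $K'$ be the set of channels that satisfy Rec. It remains to show that $\beta(B,K')$ is her too.

If she is the beneficiary of $B$, then she owns the flags of depth $m$. Their values are bounded, so $m$-cheap reports emit bounded values. Thus $K\subseteq K'$, and she wins.

Otherwise, he is the beneficiary and owns these flags. Let $h\in K'$. Some counter $c$ emits the same number on $h$ infinitely often. Reports reset $c$, so his threshold for $(c,m)$ tends to infinity, and almost all of these reports are $m$-cheap. Thus $K'\subseteq K$. If $\beta(B,K')$ were him, then so would be $\beta(B,K)$. Hence she wins. ∎

**Theorem 4.2.** One-sided games with limit costs can be solved in exponential time, and the winner has a computable winning strategy.

*Proof.* Apply Lemmas 2.2(2) and 4.1. The game $\mathcal G^*$ has exponentially many positions and polynomially many events, and its winning condition can be evaluated in exponential time. Latest appearance records [14] turn it into a parity game with exponentially many vertices and polynomially many colors. A parity game with $N$ vertices and $e$ colors can be solved in time $N^{O(e)}$ [18]. ∎

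**Corollary 4.3.** Choose some of the four kinds of literals Sup, ¬Sup, Inf, and ¬Inf. Solving games whose winning conditions are positive Boolean combinations of literals of the chosen kinds is undecidable if both Inf and ¬Inf are chosen, and is in EXPTIME otherwise.

*Proof.* Theorem 3.5 covers the first case. In the second case, every game is one-sided. ∎

## 5. Parity Games with Multiple Cost Functions

In this section, we show that exponential time is needed even for the hierarchical conditions considered in the conclusion of [13].

In a *parity game with multiple cost functions*, the vertices are colored by natural numbers and each odd color $c$ has its own cost function $\mathrm{Cst}_c$. A visit to color $c$ is a request, and it is answered by any larger even color. Player 0 has to satisfy Sup for all the resulting pairs. In the *bounded* variant, she also loses if a request of some color $c$ is never answered and is followed by infinitely many increment-edges of $\mathrm{Cst}_c$.

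Both variants are special cases of (bounded) Streett games with costs, so they are in EXPTIME [13]. For the lower bound, we use the open requests as a memory in which any bit can be set, but only initial segments can be erased.

**Theorem 5.1.** Solving parity games with multiple cost functions is EXPTIME-complete, also in the bounded variant.

*Proof.* Alternating polynomial space equals EXPTIME [10]. Fix an alternating Turing machine and an input on which it uses $n$ cells and halts on every branch in fewer than $2^m$ steps, where $n$ and $m$ are polynomial in the length of the input. We assume that every non-halting configuration has a successor.

*The memory.* We use *buffers* $0,\ldots,m$, each with $n$ cells. For every buffer $j$, cell $\ell$, and tape symbol $a$, there is a distinct odd color $[j,\ell,a]$. These colors are arranged in blocks of increasing $j$. For $0\le j\le m+1$, let $e_j$ be an even color that answers exactly the colors of the buffers below $j$. Vertices have color zero unless stated otherwise.

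To *write* $a$ into the cell $(j,\ell)$ is to visit a vertex of color $[j,\ell,a]$. To *read* the cell $(j,\ell)$, Player 0 announces a symbol $a$. Player 1 either accepts it or *objects* by naming a symbol $a'\ne a$. An objection leads to a vertex of Player 1 with a self-loop, which is an increment-edge for $\mathrm{Cst}_{[j,\ell,a']}$ only. There are no other increment-edges. From this vertex, he can also move to the initial vertex, which has color $e_{m+1}$.

*The simulation.* From the initial vertex, the initial tape is written into buffer $m$, which becomes the *current* buffer. The arena stores the state, the head position, and the number $i$ of the current buffer. A step of the machine is simulated as follows.

1. The scanned cell is read from buffer $i$. A transition is chosen by Player 0 in an existential state, and by Player 1 in a universal state.
2. Player 0 chooses a buffer $j\ne i$.
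3. The new symbol is written into the scanned cell of buffer $j$. Each other cell is read from buffer $i$, and the announced symbol is written into the same cell of buffer $j$.
4. A vertex of color $e_j$ is visited, and buffer $j$ becomes current.

An accepting state leads to the initial vertex. A rejecting state leads to a sink of odd color. The arena has polynomial size.

*Suppose the machine rejects.* Player 1 follows a rejecting strategy. As long as all announcements are true, the requests that spell the true tape in the current buffer are open. He objects to the first false announcement by naming the true symbol. At his $t$-th objection, he takes the self-loop $t$ times and then restarts. Either the play reaches the sink, where infinitely many requests stay unanswered, or for every $t$ some request has cost at least $t$. He wins in both variants.

*Suppose the machine accepts.* Player 0 follows an accepting strategy and announces true symbols. In the $t$-th step after a restart, she chooses as $j$ the position of the lowest nonzero bit of $t$. Note that $j<m$.

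We claim that, after step $t$, a buffer $j<m$ has open requests if and only if bit $j$ of $t$ is one. Moreover, buffer $m$ and every buffer with open requests have exactly one open request per cell, and those of the current buffer spell the true tape. Indeed, passing from $t-1$ to $t$ sets the chosen bit $j$ and clears the lower bits. So buffer $j$ is empty when she chooses it, and in particular it differs from the current buffer. The color $e_j$ then empties exactly the lower buffers.

Hence every objection names a color without an open request, and no open request ever incurs a cost. If the play restarts infinitely often, then every request is answered at cost zero. Otherwise, the play stays in a self-loop after an objection. Then there are only finitely many requests, and no unanswered one is followed by an increment-edge of its cost function. She wins in both variants. ∎

These conditions are conjunctions of Sup-atoms. Together with Theorem 4.2, this shows that solving one-sided games with limit costs is EXPTIME-complete.

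## 6. Conclusion

We extended games with costs by conditions on the limit inferior of the cost of responses. These conditions can be handled in exponential time as long as they favor one player. Once they may favor both, games on finite arenas leave the arithmetical hierarchy, and their winning strategies need not be hyperarithmetical. Table 1 summarizes the results.

| Winning condition | Determining the winner | Reference |
|---|---|---|
| cost-parity, one cost function | NP ∩ coNP | [13] |
| cost-parity, one cost function per odd color | EXPTIME-complete | Theorem 5.1 |
| cost-Streett | EXPTIME-complete | [13] |
| one-sided limit costs | EXPTIME-complete | Theorems 4.2 and 5.1 |
| max-automata, WMSO+U | decidable | [4] |
| limit costs | $\Sigma^1_1$-hard and $\Pi^1_1$-hard | Theorem 3.5 |
| min-automata, WMSO+R | $\Sigma^1_1$-hard | Corollary 3.7 |

*Table 1. Games with costs and related games.*

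Two questions remain open. First, Corollary 4.3 classifies kinds of literals, not individual formulas. The simplest case covered by neither Theorem 3.5 nor Theorem 4.2 is a single implication $\mathrm{Inf}(\Gamma_1)\to\mathrm{Inf}(\Gamma_2)$. Our reduction needs more, because it must tell two adjacent levels apart. Second, we have not determined the exact degree of undecidability. By Theorem 3.5, the general problem lies in neither $\Sigma^1_1$ nor $\Pi^1_1$.
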